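\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm{box}}}

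\begin{document}
\title[The mixed Littlewood conjecture]{The mixed Littlewood conjecture for generic pseudo-absolute values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Mathan and Teuli\'e conjectured that $\inf_{q}q\,|q|_{\cD}\,\|q\alpha\|=0$ for every real $\alpha$ and every pseudo-absolute value $|\cdot|_{\cD}$. We prove this, for all $\alpha$ without exception, whenever the successive ratios of $\cD$ contain every finite word in two multiplicatively independent integers. This covers almost every $\cD$ with ratios in $\{2,3\}$, as well as explicit examples. We also prove that $\inf_{q}q\,|q|_{\cD}\,|q|_{\cE}\,\|q\alpha\|=0$ for every $\alpha$ and any two sequences $\cD,\cE$ with bounded ratios. Both results rest on a third: the numbers which violate the conjecture for at least one sequence with bounded ratios form a set of Hausdorff dimension zero.
\end{abstract}
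\maketitle

\section{Introduction}
Our starting point is a theorem of H.~Furstenberg \cite{F}.
\begin{thm*}[Furstenberg]
Let $a,b\geq2$ be multiplicatively independent integers. The numbers $a^{i}b^{j}x$, $i,j\geq0$, are dense modulo $1$ whenever $x$ is irrational.
\end{thm*}
Write $\|x\|$ for the distance from $x$ to $\Z$. As noted in \cite{EK}, the theorem gives $\inf_{q\geq 1}q\,|q|_{p_1}|q|_{p_2}\|q\alpha\|=0$ for all real $\alpha$ and any two distinct primes $p_1,p_2$. B.~de Mathan and O.~Teuli\'e \cite{dMT} conjectured that a single absolute value is enough, and that it may be of the following more general kind.

\begin{defn*}
A \emph{chain} is a sequence $\cD=\{d_k\}_{k\geq0}$ with $d_0=1$ whose \emph{ratios} $d_k/d_{k-1}$ are integers greater than $1$. It is \emph{$B$-bounded} if no ratio exceeds $B$, and \emph{bounded} if this holds for some $B$. Its \emph{pseudo-absolute value} is
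$$|q|_{\cD}=\min\{1/d_k : d_k \text{ divides } q\},\qquad q\in\N .$$
\end{defn*}

\begin{conj*}[Mixed Littlewood conjecture]
For every chain $\cD$ and every real $\alpha$,
\begin{equation}\label{eq:MLC}
\inf_{q\geq1}\; q\,|q|_{\cD}\,\|q\alpha\|=0 .
\end{equation}
\end{conj*}
One may equally write $\liminf$ in \eqref{eq:MLC}. The chain $\{p^k\}$ gives the $p$-adic Littlewood conjecture. De Mathan and Teuli\'e verified \eqref{eq:MLC} for quadratic $\alpha$ and bounded $\cD$. The main general result is due to M.~Einsiedler and D.~Kleinbock.
\begin{thm*}[\cite{EK}]
For a prime $p$ and $\cD=\{p^k\}$, the set of $\alpha$ violating \eqref{eq:MLC} is a countable union of sets of box dimension zero.
\end{thm*}
Their proof uses invariance under multiplication by $p$, which has no counterpart for a general chain. S.~Harrap and A.~Haynes, who discuss this difficulty, treated two pseudo-absolute values when one of the chains is a geometric progression.
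\begin{thm*}[\cite{HH}]
Let $\cD=\{a^k\}$ with $a\geq2$. Let $\cE=\{e_k\}$ be a chain involving finitely many primes, none dividing $a$, such that $\log e_k$ grows at most polynomially. Then $\inf_{q} q\,|q|_{\cD}|q|_{\cE}\|q\alpha\|=0$ for every real $\alpha$.
\end{thm*}

As far as we know, there is no chain for which \eqref{eq:MLC} has been established for all $\alpha$. In this paper we establish it for most chains.

The method is taken from the work of A.~Katz \cite{K} on sparse versions of Furstenberg's theorem. Katz gives different tasks to different families of multipliers. One family is known to succeed outside a set of dimension zero (in his first theorem, by a result of Boshernitzan \cite{Bos}). The others are not asked to produce density. They only have to produce a set of positive dimension, or an invariant measure of positive entropy, and this much can be extracted from a difference set. We divide the work in the same way. In our first theorem the positive dimension comes from the many different words which occur in a single chain.

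\begin{defn*}
A chain $\cD$ is \emph{$(a,b)$-universal} if for every finite word $w_1\dots w_N$ in the letters $a,b$ there is an integer $n$ such that $n,\ nw_1,\ nw_1w_2,\dots,\ nw_1\cdots w_N$ all belong to $\cD$.
\end{defn*}

\begin{thm}\label{thm:one}
Let $a,b\geq2$ be multiplicatively independent and let $\cD$ be an $(a,b)$-universal chain. Then \eqref{eq:MLC} holds for every real number $\alpha$.
\end{thm}
In particular, if each ratio is chosen to be $2$ or $3$ by tossing a coin, then with probability one the conjecture holds for all $\alpha$ at once.

In our second theorem the positive dimension comes from a difference set. Neither chain has to be periodic, and no coprimality is assumed.

\begin{thm}\label{thm:two}
Let $\cD$ and $\cE$ be any two bounded chains. Then for every real number $\alpha$,
$$\inf_{q\geq1}\; q\,|q|_{\cD}\,|q|_{\cE}\,\|q\alpha\|=0 .$$
\end{thm}

The set of dimension zero is supplied by an extension of the Einsiedler--Kleinbock theorem in which the chain may depend on the point. Put $\T=\R/\Z$. For $0<c<1$ and $B\geq2$, let $\Exc(c,B)$ be the set of $\alpha\in\T$ such that $\inf_q q|q|_{\cD}\|q\alpha\|\geq c$ for \emph{some} $B$-bounded chain $\cD$.

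\begin{thm}\label{thm:dim}
The set $\Exc(c,B)$ has upper box dimension zero. Consequently, the real numbers which violate \eqref{eq:MLC} for at least one bounded chain form a set of Hausdorff dimension zero.
\end{thm}

Like \cite{EK}, we use the measure classification theorem of E.~Lindenstrauss \cite{L}, and we pass from box dimension to entropy as in \cite{EKL}. What allows arbitrary chains is that Lindenstrauss' theorem asks only for recurrence at the finite places, and not for invariance. The combination of a difference set, linear forms in logarithms and measure rigidity, used for Theorem~\ref{thm:two}, appears in \cite{HH}, and in a related form in \cite{BLMV}.

Much of the other work on the conjecture restricts $\alpha$. For numbers whose continued fractions have a special form see \cite{BDM,BBEK}, and for a survey see \cite{Bug}. A quantitative version of the result for two primes is given in \cite{BLMV}. Recently Badziahin, Pavlenkov and Zorin \cite{BPZ} bounded the $p$-adic exceptional set from below, in terms of logarithmic Hausdorff measures, in case it is not empty. The $t$-adic analogue over function fields is false in characteristic $3$ \cite{ANL}.

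We do not prove the conjecture for every chain. In particular the $p$-adic case is not settled here, and we obtain no rate in \eqref{eq:MLC}. Section~\ref{sec:two} ends with examples of chains which are covered. They include an explicit chain, almost every shuffle of two coprime bounded chains, and chains whose ratios differ from $2$ as rarely as one wishes.

\section{Proof of Theorem~\ref{thm:one}.}\label{sec:one}
In this section we assume Theorem~\ref{thm:dim}, which is proved in Section~\ref{sec:measure}. For $0<c<1$ let
$$\Bad(c)=\{x\in\T : q\|qx\|\geq c \text{ for all } q\geq1\}.$$
This is a closed set. It contains no rational point and misses a neighbourhood of $0$. Distances to the empty set are taken to be $1$. We first need a uniform version of a consequence of Furstenberg's theorem.

\begin{lem}\label{lem:uniform}
Let $a,b\geq2$ be multiplicatively independent and let $0<c<1$. There are $\ell\in\N$ and $\rho>0$ such that for every $x\in\T$,
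$$\max_{i,j\geq0,\ i+j\leq\ell}\ \dist\big(a^ib^jx,\Bad(c)\big)\geq\rho .$$
\end{lem}
\begin{proof}
Every $x$ has a multiple $a^ib^jx$ outside $\Bad(c)$. For rational $x$ take $x$ itself, and for irrational $x$ apply Furstenberg's theorem. The maximum above is continuous in $x$ and nondecreasing in $\ell$, so the open sets on which it is positive increase to $\T$. By compactness one of them equals $\T$, and for that $\ell$ the maximum is bounded away from zero.
\end{proof}

\begin{defn}
With $c$ fixed, a point $\alpha\in\T$ \emph{survives} a chain $\{d_k\}$, or a finite initial part of it, if $d_k\alpha\in\Bad(c)$ for each of its terms $d_k$.
\end{defn}

\begin{obs}\label{obs:survive}
A point $\alpha$ survives $\cD$ if and only if $\inf_q q|q|_{\cD}\|q\alpha\|\geq c$. Indeed, for $q=q'd_k$ we have $q|q|_{\cD}\|q\alpha\|\leq q'\|q'd_k\alpha\|$, with equality when $d_k$ is the largest term of $\cD$ dividing $q$. Thus $\Exc(c,B)$ consists of the points which survive some $B$-bounded chain.
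\end{obs}

\begin{defn}[Upper box dimension]
For $A\subset\T$ let $\mathcal N(A,\delta)$ be the least number of sets of diameter at most $\delta$ needed to cover $A$. Then
$$\ubox A=\limsup_{\delta\to0}\frac{\log \mathcal N(A,\delta)}{\log(1/\delta)},$$
and the empty set is given dimension zero.
\end{defn}

\begin{defn}[Random chains]
Give $\{0,1\}^{\N}$ the uniform product measure. A \emph{$B$-bounded random chain} assigns to each $\xi\in\{0,1\}^{\N}$ a $B$-bounded chain $\{d_k\}$, in such a way that $d_k$ depends only on $\xi_1,\dots,\xi_k$.

It \emph{escapes} $\Bad(c)$ if there are $\ell\in\N$ and $\rho>0$ with the following property. Given $x\in\T$, $k\geq0$ and $\xi_1,\dots,\xi_k$, one can choose $\xi_{k+1},\dots,\xi_{k+\ell}$ so that $\dist(d_ix,\Bad(c))\geq\rho$ for some $k\leq i\leq k+\ell$.
\end{defn}

A given point survives such a random chain for a long time only with exponentially small probability. So if many of the chains have survivors, the survivors must fill a set of positive dimension.

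\begin{prop}\label{prop:random}
Suppose that a $B$-bounded random chain escapes $\Bad(c)$, and that it has a survivor with positive probability. Then $\ubox\Exc(c,B)>0$.
\end{prop}
\begin{proof}
The set of $\xi$ whose chain has a survivor is the projection of a compact subset of $\{0,1\}^{\N}\times\T$, so it is closed. Let $P>0$ be its measure.

For $x\in\T$ and $N\geq0$, let $G_N(x)$ be the event
$$\dist(d_ix,\Bad(c))<\rho\qquad\text{for all } 0\leq i\leq N\ell .$$
It depends only on $\xi_1,\dots,\xi_{N\ell}$. Whatever these are, at least one of the $2^{\ell}$ choices of the next $\ell$ digits makes $G_{N+1}(x)$ fail. By induction,
\begin{equation}\label{eq:decay}
\mathbb P\big(G_N(x)\big)\leq(1-2^{-\ell})^{N}.
\end{equation}

Put $\delta_N=\frac12\rho B^{-N\ell}$. Cover $\Exc(c,B)$ by $M=\mathcal N(\Exc(c,B),\delta_N)$ sets of diameter at most $\delta_N$, and pick a point in each, say $x_1,\dots,x_M$. Suppose that $\alpha$ survives the chain attached to $\xi$. Then $\alpha\in\Exc(c,B)$, so $\|\alpha-x_j\|\leq\delta_N$ for some $j$. For $i\leq N\ell$ we have $d_i\leq B^{N\ell}$, and hence $\|d_i\alpha-d_ix_j\|\leq\rho/2$. Since $d_i\alpha\in\Bad(c)$, it follows that $\xi\in G_N(x_j)$. Now \eqref{eq:decay} gives $P\leq M(1-2^{-\ell})^N$. Letting $N\to\infty$,
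\[
\ubox\Exc(c,B)\geq\frac{-\log(1-2^{-\ell})}{\ell\log B}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix $0<c<1$. Consider the random chain whose $k$-th ratio is $a$ if $\xi_k=0$ and $b$ if $\xi_k=1$. It escapes $\Bad(c)$. To see this, apply Lemma~\ref{lem:uniform} to the point $d_kx$, and let the next digits begin with $i$ zeros followed by $j$ ones.

By Proposition~\ref{prop:random} and Theorem~\ref{thm:dim}, almost surely this chain has no survivor. Fix one such outcome. The survivors of its initial parts form a decreasing sequence of compact sets with empty intersection, so one of these sets is empty. We have found a word $w_1\dots w_N$ in the letters $a,b$ such that
\begin{equation}\label{eq:word}
\text{no point of }\T\text{ survives }\ 1,\ w_1,\ w_1w_2,\ \dots,\ w_1\cdots w_N .
\end{equation}

Let $\cD$ be $(a,b)$-universal, and take $n$ with $nw_1\cdots w_i\in\cD$ for $0\leq i\leq N$. For any $\alpha$, applying \eqref{eq:word} to the point $n\alpha$ shows that $\alpha$ does not survive $\cD$. By Observation~\ref{obs:survive} the infimum in \eqref{eq:MLC} is smaller than $c$. As $c$ was arbitrary, it is zero.
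\end{proof}

\section{Construction of a recurrent invariant measure with positive entropy.}\label{sec:measure}

Let $X$ be the space of unimodular lattices in $\R^2$, and set
$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
For any lattice $\Lambda\subset\R^2$, let $[\Lambda]\in X$ be its rescaling to covolume one. In this section \emph{invariant} means invariant under the flow $g_t$, and $h(\mu)$ denotes the entropy of $\mu$ with respect to $g_1$.

\begin{defn}[Recurrence]
Let $S$ be a finite set of primes. A \emph{descendant} of $\Lambda\in X$ of \emph{index} $d$ is a point $[\Lambda']$, where $\Lambda'\subset\Lambda$, the quotient $\Lambda/\Lambda'$ is cyclic of order $d$, and all prime factors of $d$ lie in $S$. A probability measure $\mu$ on $X$ is \emph{$S$-recurrent} if, for every Borel set $A$, $\mu$-almost every $\Lambda\in A$ has descendants in $A$ of arbitrarily large index.
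\end{defn}

\begin{thm}[Lindenstrauss {\cite[Theorem~1.1]{L}}]\label{thm:L}
Let $\mu$ be an invariant, $S$-recurrent probability measure on $X$, almost all of whose ergodic components have positive entropy. Then $\mu$ is the Haar measure.
\end{thm}

\begin{rem}
The theorem in \cite{L} concerns $L/K$-recurrent measures on a space $\Gamma\backslash(\mathrm{SL}_2(\R)\times L)/K$. Here $L$ is an $S$-algebraic group, $K<L$ is compact, and $\Gamma$ is discrete with $\Gamma\cap L$ finite. We use the case
$$L=\prod_{p\in S}\mathrm{PGL}_2(\Q_p),\qquad K=\prod_{p\in S}\mathrm{PGL}_2(\Z_p),$$
where $\Gamma$ consists of the pairs $(\gamma/\sqrt{\det\gamma},\gamma)$ with $\gamma\in\mathrm{GL}_2(\Z[1/p:p\in S])$ and $\det\gamma>0$. Then $\Gamma\cap L$ is trivial and the double quotient is $X$. The $L/K$-leaf of a lattice consists of its descendants, and a sequence of descendants leaves every finite subset of $L/K$ exactly when the index tends to infinity.
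\end{rem}

Fix $c$ and $B$, and let $S$ be the set of primes up to $B$. The Haar measure on $X$ is not compactly supported. Hence Theorem~\ref{thm:dim} will follow from Theorem~\ref{thm:L} and the next statement.

\begin{thm}[Existence of a recurrent measure]\label{thm:measure}
If $\ubox\Exc(c,B)>0$, then there is a compactly supported, invariant, $S$-recurrent probability measure on $X$, almost all of whose ergodic components have positive entropy.
\end{thm}

We use the following standard facts. The entropy of a measure is the integral of the entropies of its ergodic components. Entropy is preserved by finite-to-one factor maps. The variational principle holds for continuous maps of compact metric spaces \cite[Theorem~8.6]{W}. Finally, $h$ is upper semicontinuous on the set of invariant probability measures carried by a fixed compact subset of $X$ \cite[Section~9]{EKL}.

\subsection{Flags of lattices.}
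A \emph{flag} is a sequence of lattices $\Lambda_0\supset\Lambda_1\supset\Lambda_2\supset\cdots$ with $\Lambda_0\in X$, such that for all $k\geq0$:
\begin{enumerate}
\item[(i)] $2\leq[\Lambda_k:\Lambda_{k+1}]\leq B$, and $\Lambda_0/\Lambda_k$ is cyclic;
\item[(ii)] $|v_1v_2|\geq c\,[\Lambda_0:\Lambda_k]$ for every nonzero vector $(v_1,v_2)\in\Lambda_k$.
\end{enumerate}
Let $\cF$ be the space of flags, with the product topology, and let $\pi:\cF\to X$ send a flag to $\Lambda_0$.

Suppose that a sequence of lattices converges to $\Lambda$ in $X$. We can write its members as $\gamma_j\Lambda$ with $\gamma_j\to1$ in $\mathrm{SL}_2(\R)$. Since $\Lambda$ has finitely many sublattices of each index, a diagonal argument gives:
\begin{itemize}
\item[($*$)] If each term of a sequence of towers $\Lambda_0^{(j)}\supset\Lambda_1^{(j)}\supset\cdots$ satisfies (i), and the lattices $\Lambda_0^{(j)}$ lie in a compact subset of $X$, then a subsequence converges to a tower satisfying (i). Along it, the index of the $k$-th lattice is eventually constant for each $k$.
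\end{itemize}
Condition (ii) is closed. By Mahler's criterion it confines $\Lambda_0$ to a compact set. Therefore $\cF$ is compact, and so is $Y=\pi(\cF)$.

The flow $g_t$ preserves the product $v_1v_2$, so it acts on $\cF$. There is also a shift $\sigma:\cF\to\cF$, which deletes $\Lambda_0$ and rescales all the remaining lattices by $[\Lambda_0:\Lambda_1]^{-1/2}$. It preserves (i), because a subgroup of a cyclic group is cyclic, and it clearly preserves (ii). The shift is continuous and commutes with the flow. It sends a flag $(\Lambda_i)_{i\geq0}$, after $k$ steps, to one with
\begin{equation}\label{eq:shift}
\pi\sigma^k\big((\Lambda_i)_{i\geq0}\big)=[\Lambda_k].
\end{equation}
For $k\geq1$ this is a descendant of $\Lambda_0$ of index at least $2^k$. The ratios of the chain are recorded in the flag, and so the single map $\sigma$ serves for all $B$-bounded chains.

For $\alpha\in\T$ put $\Lambda_\alpha=\{(q\alpha-p,\,q):p,q\in\Z\}\in X$, and let $Z$ be the closure of
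$$\{g_t\Lambda_\alpha : t\geq0,\ \alpha\in\Exc(c,B)\}.$$

\begin{lem}\label{lem:limit}
The set $Z$ is compact, $g_1Z\subset Z$, and $\bigcap_{n\geq0}g_nZ\subset Y$.
\end{lem}
\begin{proof}
Let $\alpha$ survive the $B$-bounded chain $\{d_k\}$. Let $\Lambda_{\alpha,k}\subset\Lambda_\alpha$ be the sublattice on which $d_k$ divides $q$. It has index $d_k$, and these sublattices satisfy (i). Take a nonzero vector $v\in\Lambda_{\alpha,k}$, with second coordinate $q=q'd_k$. Then
\begin{equation}\label{eq:vectors}
\begin{aligned}
&|v_1v_2|\geq d_k\,|q'|\,\|q'd_k\alpha\|\geq c\,d_k &&\text{if } q\neq0,\\
&|g_tv|\geq e^t &&\text{if } q=0.
\end{aligned}
\end{equation}
Taking $k=0$, we see that for $t\geq0$ every nonzero vector of $g_t\Lambda_\alpha$ has length at least $\sqrt c$. So $Z$ is compact. The inclusion $g_1Z\subset Z$ is clear.

A point $\Lambda\in\bigcap_n g_nZ$ is a limit of lattices $g_{t_j}\Lambda_{\alpha_j}$ with $t_j\to\infty$ and $\alpha_j\in\Exc(c,B)$. For each $j$ choose a $B$-bounded chain which $\alpha_j$ survives. By ($*$), along a subsequence the towers $(g_{t_j}\Lambda_{\alpha_j,k})_{k\geq0}$ converge to a tower which starts at $\Lambda$ and satisfies (i). A nonzero vector of its $k$-th lattice is a limit of vectors $g_{t_j}v^{(j)}$ with $0\neq v^{(j)}\in\Lambda_{\alpha_j,k}$. The second case of \eqref{eq:vectors} is impossible for large $j$, and the first case gives (ii). Hence the limit is a flag, and $\Lambda\in Y$.
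\end{proof}

\subsection{From box dimension to entropy.}

\begin{lem}\label{lem:entropy}
If $\ubox\Exc(c,B)>0$, then $Y$ carries an invariant probability measure of positive entropy.
\end{lem}
\begin{proof}
Fix a metric on $X$. Since $Z$ is compact and $\mathrm{SL}_2(\R)$ acts on $X$ with discrete stabilizers, there are $0<s_0<1/2$ and $\eta>0$ such that
$$\dist(u_s\Lambda,\Lambda)>\eta\qquad\text{for all }\Lambda\in Z\text{ and } e^{-2}s_0\leq|s|\leq s_0 .$$
Note that $g_i\Lambda_{\alpha+s}=u_{e^{2i}s}\,g_i\Lambda_\alpha$. Suppose that $\alpha,\alpha'\in\Exc(c,B)$ satisfy $e^{-2n}s_0\leq\|\alpha-\alpha'\|\leq s_0$. Then $e^{2i}\|\alpha-\alpha'\|\in[e^{-2}s_0,s_0]$ for some $0\leq i\leq n$, and for this $i$ we get $\dist(g_i\Lambda_\alpha,g_i\Lambda_{\alpha'})>\eta$.

A maximal $e^{-2n}s_0$-separated subset of $\Exc(c,B)$ has at least $\mathcal N(\Exc(c,B),2e^{-2n}s_0)$ elements, and a fixed proportion of them lie in a single arc of length $s_0$. These give an $(n+1,\eta)$-separated subset of $Z$. Hence the topological entropy of $g_1:Z\to Z$ is at least $2\,\ubox\Exc(c,B)>0$.

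By the variational principle, $Z$ carries a $g_1$-invariant probability measure of positive entropy. It gives full mass to each $g_nZ$, and so to $Y$ by Lemma~\ref{lem:limit}. The average of its images under $g_t$, $0\leq t\leq1$, is invariant under the flow. This average is carried by $Y$ and has the same entropy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}.}
Let $\mu_0$ be the measure given by Lemma~\ref{lem:entropy}. Choose a probability measure on $\cF$ which projects to $\mu_0$. Average its images under $g_t$ over $0\leq t\leq T$, and take a weak-$*$ limit point as $T\to\infty$. This produces an invariant measure $\nu_0$ on $\cF$ with $\pi_*\nu_0=\mu_0$.

\begin{lem}\label{lem:same}
For every $k\geq0$ we have $h\big((\pi\sigma^k)_*\nu_0\big)=h(\mu_0)$.
\end{lem}
\begin{proof}
Consider the distribution of the pair $(\Lambda_0,\Lambda_k)$ under $\nu_0$. By \eqref{eq:shift}, the two measures in the statement are its images under the equivariant maps $(\Lambda_0,\Lambda_k)\mapsto\Lambda_0$ and $(\Lambda_0,\Lambda_k)\mapsto[\Lambda_k]$. The index $[\Lambda_0:\Lambda_k]$ is at most $B^k$, and a lattice has boundedly many sublattices and superlattices of such index. So both maps are finite-to-one, and both preserve entropy.
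\end{proof}

Let $\nu$ be a weak-$*$ limit point of the averages
$$\nu_N=\frac1N\sum_{k=0}^{N-1}\sigma^k_*\nu_0,$$
and set $\mu=\pi_*\nu$. The measure $\nu$ is invariant under both the flow and $\sigma$. By Lemma~\ref{lem:same} and the affinity of entropy, $h(\pi_*\nu_N)=h(\mu_0)$ for every $N$. All these measures are carried by the compact set $Y$, so upper semicontinuity gives
$$h(\mu)\geq h(\mu_0)>0 .$$

\begin{lem}
The measure $\mu$ is $S$-recurrent.
\end{lem}
\begin{proof}
Let $A\subset X$ be a Borel set. Apply the Poincar\'e recurrence theorem to $\sigma$ and $\pi^{-1}A$. By \eqref{eq:shift}, $\nu$-almost every flag with $\Lambda_0\in A$ has $[\Lambda_k]\in A$ for infinitely many $k$. Hence $\mu$-almost every $\Lambda_0\in A$ has descendants in $A$ of arbitrarily large index.
\end{proof}

Let $X_+$ be the invariant set of points whose ergodic component, for the flow and the measure $\mu$, has positive entropy. Since $h(\mu)>0$, we have $\mu(X_+)>0$. The normalized restriction of $\mu$ to $X_+$ is invariant and is carried by $Y$. Almost all its ergodic components have positive entropy. It is also $S$-recurrent, as one sees by applying the recurrence of $\mu$ to the sets $A\cap X_+$. This proves Theorem~\ref{thm:measure}.

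By Theorem~\ref{thm:L} no such measure exists, so $\ubox\Exc(c,B)=0$. Taking the union over $c=1/2,1/3,\dots$ and $B=2,3,\dots$ gives the statement about Hausdorff dimension. The proof of Theorem~\ref{thm:dim} is complete.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}
Call two chains $\{d_m\}$ and $\{e_n\}$ \emph{coprime} if $\gcd(d_m,e_n)=1$ for all $m,n$. We show that in this case the points $d_me_nx$ form a set of positive dimension. We need the following special case of the lower bounds for linear forms in logarithms.

\begin{thm}[Baker; see \cite{BW}]\label{thm:baker}
For every $B$ there is $C_0>0$ such that
$$\Big|\sum_{p\leq B}n_p\log p\Big|\geq H^{-C_0}$$
whenever $H\geq2$ and the integers $n_p$, indexed by the primes $p\leq B$, are not all zero and satisfy $|n_p|\leq H$.
\end{thm}

\begin{prop}\label{prop:difference}
Let $\{d_m\}$ and $\{e_n\}$ be coprime $B$-bounded chains, and let $x$ be irrational. Then the set $A=\{d_me_nx : m,n\geq0\}\subset\T$ has positive upper box dimension.
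\end{prop}
\begin{proof}
Fix $N\geq2$. There are finitely many words of length $N$ in the letters $2,\dots,B$. So infinitely many indices $n$ are followed by the same $N$ ratios of the second chain. The corresponding points $e_nx$ are distinct. Hence two of these indices, $n$ and $n'$, satisfy
$$e_nx-e_{n'}x\equiv\delta\pmod 1\qquad\text{with}\qquad 0<\delta<\tfrac12B^{-N}.$$
For $0\leq j\leq N$ put $f_j=e_{n+j}/e_n=e_{n'+j}/e_{n'}$, so that $f_j\delta<1/2$. Let $m_j$ be the largest $m$ with $d_mf_j\delta<1/2$, and set $t_j=d_{m_j}f_j\delta$. Then
$$\frac1{2B}\leq t_j<\frac12,\qquad t_j\equiv d_{m_j}e_{n+j}x-d_{m_j}e_{n'+j}x \pmod 1 .$$
In particular $t_j$ belongs to the difference set $A-A$.

If $i<j$, then $m_i\geq m_j$ and
$$\frac{t_j}{t_i}=\frac{f_j/f_i}{d_{m_i}/d_{m_j}} .$$
The numerator and the denominator are coprime integers whose prime factors are at most $B$. The numerator lies between $2$ and $B^N$. The denominator is at most $B^{N+1}$, because $t_j/t_i\geq1/B$. So $t_j/t_i\neq1$, and the exponents in its factorization are at most $(N+1)\log_2B$ in absolute value. Theorem~\ref{thm:baker} gives $|\log(t_j/t_i)|\geq N^{-C}$, where $C$ depends only on $B$. Therefore
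$$\|t_i-t_j\|=|t_i-t_j|\geq\frac{N^{-C}}{2B}.$$

If $A$ is covered by $M$ sets of diameter at most $N^{-C}/(5B)$, then $A-A$ is covered by $M^2$ sets of diameter less than $N^{-C}/(2B)$. Each of these contains at most one of $t_0,\dots,t_N$, so $M^2>N$. Letting $N\to\infty$ we get $\ubox A\geq1/(2C)$.
\end{proof}

\begin{cor}\label{cor:grid}
Let $\{d_m\}$ and $\{e_n\}$ be coprime $B$-bounded chains, let $0<c<1$, and let $x\in\T$. Then $d_me_nx\notin\Bad(c)$ for some $m,n\geq0$.
\end{cor}
\begin{proof}
Otherwise $x$ is irrational, and each point $d_me_nx$ survives the $B$-bounded chain $\{d_{m+k}/d_m\}_{k\geq0}$. The set $A$ of Proposition~\ref{prop:difference} is then contained in $\Exc(c,B)$, which contradicts Theorem~\ref{thm:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\cD=\{d_m\}$ and $\cE=\{e_n\}$ be $B$-bounded. Suppose that for some $\alpha$ and some $0<c<1$,
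$$q\,|q|_{\cD}|q|_{\cE}\|q\alpha\|\geq c\qquad\text{for all } q\geq1 .$$
Taking $q=q'd_me_n$ shows that $d_me_n\alpha\in\Bad(c)$ for all $m,n$. Taking $q=\operatorname{lcm}(d_m,e_n)$ shows that $\gcd(d_m,e_n)\leq1/c$.

By the second fact, for each prime $p\leq B$, one of the two chains has only finitely many ratios divisible by $p$. So for large $k$ the chains $\{d_{k+m}/d_k\}_{m\geq0}$ and $\{e_{k+n}/e_k\}_{n\geq0}$ are coprime. Corollary~\ref{cor:grid}, applied to these chains and to $x=d_ke_k\alpha$, contradicts the first fact.
\end{proof}

We turn to examples of single chains for which the conjecture holds for all $\alpha$.

\begin{ex}
List the finite words in the letters $2,3$ by length, and lexicographically within each length, and concatenate them:
$$2,\ 3,\ \ 2,2,\ \ 2,3,\ \ 3,2,\ \ 3,3,\ \ 2,2,2,\ \dots$$
The chain $1,2,6,12,24,48,144,\dots$ with these ratios is $(2,3)$-universal. By Theorem~\ref{thm:one} it satisfies \eqref{eq:MLC} for every $\alpha$.
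\end{ex}

\begin{ex}
Let the ratios be independent and identically distributed, with two multiplicatively independent values of positive probability. Then almost surely the chain is universal for these two values. The same holds for an irreducible Markov process on a finite set of integers greater than $1$, provided two loops at one state have multiplicatively independent products $a$ and $b$. Indeed, almost surely every concatenation of the two loops occurs, so the chain is $(a,b)$-universal. Also, for $B\geq3$ the sequences containing every word in $2,3$ form a dense $G_\delta$ subset of $\{2,\dots,B\}^{\N}$. So the conjecture holds for a typical bounded chain in the sense of both measure and category.
\end{ex}

\begin{rem}
A condition on the products is needed in the last example, unless one can also treat geometric progressions. Consider any chain whose ratios are a concatenation of the blocks $(2,3)$ and $(3,2)$. It contains $\{6^k\}$, and its other terms are $2\cdot6^k$ or $3\cdot6^k$. Since $x\in\Bad(c)$ implies $nx\in\Bad(c/n)$, the conjecture for this chain is equivalent to the conjecture for $\{6^k\}$.
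\end{rem}

Combining Corollary~\ref{cor:grid} with Proposition~\ref{prop:random} gives chains whose ratios need not contain any long periodic word.

\begin{cor}[Random shuffles]
Let $\{d_m\}$ and $\{e_n\}$ be coprime bounded chains. Let $(m_k,n_k)$ be the random walk which starts at $(0,0)$ and takes independent steps $(1,0)$ or $(0,1)$ with equal probability. Almost surely, the chain $\{d_{m_k}e_{n_k}\}_{k\geq0}$ satisfies \eqref{eq:MLC} for every real $\alpha$.
\end{cor}
\begin{proof}
Let both chains be $B$-bounded, and fix $0<c<1$. The triples $(\{d'_m\},\{e'_n\},x)$, consisting of two coprime $B$-bounded chains and a point of $\T$, form a compact space. On it, each function $\dist(d'_me'_nx,\Bad(c))$ is continuous. By Corollary~\ref{cor:grid} these functions have no common zero. As in Lemma~\ref{lem:uniform}, there are $\ell$ and $\rho>0$ such that at every triple one of the functions with $m+n\leq\ell$ is at least $\rho$.

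Apply this to the chains $\{d_{m_k+m}/d_{m_k}\}_m$ and $\{e_{n_k+n}/e_{n_k}\}_n$ and to the point $d_{m_k}e_{n_k}x$. The next $\ell$ steps of the walk can be chosen to pass through $(m_k+m,n_k+n)$ for any $m+n\leq\ell$. So the random chain escapes $\Bad(c)$. By Proposition~\ref{prop:random} and Theorem~\ref{thm:dim}, almost surely it has no survivor. Now let $c$ run through $1/2,1/3,\dots$.
\end{proof}

Finally, the words required in Theorem~\ref{thm:one} may be placed as far apart as we like, with long runs of the letter $2$ between them. This yields chains whose ratios are as close in frequency as one wishes to those of the $2$-adic absolute value.

\begin{cor}
Let $r:\N\to\N$ be nondecreasing and unbounded. There is a chain $\cD$ with ratios in $\{2,3\}$, having at most $r(k)$ ratios equal to $3$ among the first $k$ for every $k$, such that
$$\liminf_{q\to\infty}\ q\,|q|_{\cD}\,\|q\alpha\|=0\qquad\text{for every real }\alpha .$$
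\end{cor}

\begin{thebibliography}{99}

\bibitem{ANL}
F.~Adiceam, E.~Nesharim and F.~Lunnon, \emph{On the $t$-adic Littlewood conjecture}, Duke Math. J. \textbf{170} (2021), 2371--2419.

\bibitem{BBEK}
D.~Badziahin, Y.~Bugeaud, M.~Einsiedler and D.~Kleinbock, \emph{On the complexity of a putative counterexample to the $p$-adic Littlewood conjecture}, Compos. Math. \textbf{151} (2015), 1647--1662.

\bibitem{BPZ}
D.~Badziahin, V.~Pavlenkov and E.~Zorin, \emph{Positive logarithmic Hausdorff measures of exceptional sets for the $p$-adic and $t$-adic Littlewood conjectures}, arXiv:2608.22078.

\bibitem{BW}
A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{Bos}
M.~Boshernitzan, \emph{Density modulo $1$ of dilations of sublacunary sequences}, Adv. Math. \textbf{108} (1994), 104--117.

\bibitem{BLMV}
J.~Bourgain, E.~Lindenstrauss, P.~Michel and A.~Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1705--1722.

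\bibitem{Bug}
Y.~Bugeaud, \emph{Around the Littlewood conjecture in Diophantine approximation}, Publ. Math. Besan\c{c}on (2014), no.~1, 5--18.

\bibitem{BDM}
Y.~Bugeaud, M.~Drmota and B.~de Mathan, \emph{On a mixed Littlewood conjecture in Diophantine approximation}, Acta Arith. \textbf{128} (2007), 107--124.

\bibitem{dMT}
B.~de Mathan and O.~Teuli\'e, \emph{Probl\`emes diophantiens simultan\'es}, Monatsh. Math. \textbf{143} (2004), 229--245.

\bibitem{EKL}
M.~Einsiedler, A.~Katok and E.~Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. (2) \textbf{164} (2006), 513--560.

\bibitem{EK}
M.~Einsiedler and D.~Kleinbock, \emph{Measure rigidity and $p$-adic Littlewood-type problems}, Compos. Math. \textbf{143} (2007), 689--702.

\bibitem{F}
H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

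\bibitem{HH}
S.~Harrap and A.~Haynes, \emph{The mixed Littlewood conjecture for pseudo-absolute values}, Math. Z. \textbf{273} (2013), 941--960.

\bibitem{K}
A.~Katz, \emph{Generalizations of Furstenberg's Diophantine result}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1012--1024.

\bibitem{L}
E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. (2) \textbf{163} (2006), 165--219.

\bibitem{W}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics \textbf{79}, Springer, 1982.

\end{thebibliography}
\end{document}
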